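# The sharp Erdős–Ko–Rado range for cross-intersecting families under arbitrary product measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A_1,\dots,\mathcal A_r\subseteq2^{[n]}$ be $r$-cross $t$-intersecting, and give each family its own product measure, with no relation assumed between the measures. We prove that a common $t$-star maximizes the product of the $r$ measures whenever all coordinate probabilities are at most
$$\min\{1-1/r,\ (t+1)^{-1/(r-1)}\},$$
and that this range is best possible. This holds for all $r\ge2$ and $t\ge1$ except when $t=2$ and $r\ge3$, where we obtain the smaller range $4^{-1/(r-1)}$. The theorem contains the product inequalities conjectured by Suda, Tanaka and Tokushige, by Tokushige, and by Frankl and Tokushige for biased measures. Strictly inside the range we prove linear stability in relative error, with a constant independent of the dimension and of the individual probabilities. The proof deforms the measures to a single homogeneous measure and controls the derivative of the optimum through sections of an optimal tuple.

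## 1 Introduction

Families $\mathcal A_1,\dots,\mathcal A_r$ of subsets of $[n]=\{1,\dots,n\}$ are *$r$-cross $t$-intersecting* if $|A_1\cap\dots\cap A_r|\ge t$ whenever $A_j\in\mathcal A_j$ for all $j$. The basic example takes every family to be the *$t$-star* $\mathcal S_T=\{A:T\subseteq A\}$, where $|T|=t$. Since the theorem of Erdős, Ko and Rado [3], a central question has been to decide exactly when stars are optimal.

We study this question for product measures. An *array* is a matrix $(p_{ij})\in(0,1)^{n\times r}$. Its $j$th column defines the measure
$$\mu_j(\mathcal A)=\sum_{A\in\mathcal A}\prod_{i\in A}p_{ij}\prod_{i\notin A}(1-p_{ij}).$$
Put
$$d_i=\prod_{j=1}^rp_{ij},\qquad M_t=\max_{|T|=t}\prod_{i\in T}d_i .$$
The best common $t$-star has measure product $M_t$. We ask when every $r$-cross $t$-intersecting tuple satisfies
$$\prod_{j=1}^r\mu_j(\mathcal A_j)\le M_t.\tag{1.1}$$

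Intersection theorems for product measures go back to Fishburn, Frankl, Freed, Lagarias and Odlyzko [4]. Friedgut [7] treated $t$-intersecting families with a constant bias. Suda, Tanaka and Tokushige [11] introduced the problem with two unrelated measures, and their conjecture was recently proved.

**Theorem 1.1** (Wu and Feng [14]). *If $r=2$, $t=1$ and all $p_{ij}\le1/2$, then (1.1) holds.*

For larger $r$ or $t$, work has concentrated on arrays with constant columns. Tokushige [13] conjectured (1.1) for two constant biases below $1/(t+1)$. Following work of Frankl, Lee, Siggers and Tokushige [5], Zhang and Wu [16], and Tanaka and Tokushige [12], this was completed in [15, Theorem 1.2]. We use only the case of equal biases.

**Theorem 1.2** ([5, 12, 15, 16]). *If $r=2$, $t\ge2$ and all $p_{ij}$ equal $1/(t+1)$, then (1.1) holds.*

For $t=1$ and general $r$, the Frankl–Tokushige product conjecture concerns constant biases at most $1-1/r$; see [6] and the recent work of Chang, Liu and Liu [1, 2]. For a single $r$-wise $t$-intersecting family and a constant bias at most $1/2$, Kupavskii and Shubin [8] have determined the maximum measure.

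A general array differs from these settings because its columns may rank the coordinates differently. A shift that increases one measure can then decrease another. Our first result treats general arrays. Define
$$\pi(r,t)=\begin{cases}1-1/r,&t=1,\\ (t+1)^{-1/(r-1)},&t\ge3\ \text{ or }\ r=t=2,\\ 4^{-1/(r-1)},&t=2,\ r\ge3.\end{cases}$$
This quantity is nonincreasing in $t$.

**Theorem 1.3.** *Let $r\ge2$ and $n\ge t\ge1$, and suppose that all $p_{ij}\le\pi(r,t)$. Then every $r$-cross $t$-intersecting tuple satisfies*
$$\prod_{j=1}^r\mu_j(\mathcal A_j)\le\max_{|T|=t}\ \prod_{i\in T}\prod_{j=1}^rp_{ij}.$$

**Remark 1.4.** Apart from the case $t=2$, $r\ge3$, the value $\pi(r,t)$ cannot be increased.

If $p>1-1/r$, take all entries equal to $p$, fix $\sigma\in(1-1/r,p)$, and let every family be $\{A:|A|\ge\sigma n\}$. For large $n$ this tuple is $r$-cross $t$-intersecting, and its product tends to $1$.

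If $p^{r-1}>1/(t+1)$, take $n=t+1$. Let the first column be constant $a$ and the others constant $p$. Put $\mathcal A_1=\{A:|A|\ge t\}$ and $\mathcal A_j=\{[n]\}$ for $j\ge2$. The product is $(t+1-ta)p^{r-1}M_t$, which exceeds $M_t$ for small $a$.

Taking equal families and equal measures shows that an $r$-wise $t$-intersecting family has $p$-biased measure at most $p^t$ when $p\le\pi(r,t)$. For $3\le t<2^{r-1}-1$, this includes biases above the range of [8].

Our second result is stability throughout the interior of the range.

**Theorem 1.5.** *Let $r\ge2$, $t\ge1$ and $0<p<\pi(r,t)$. There is $C=C(r,t,p)$ with the following property. Suppose that $n\ge t$, all $p_{ij}\le p$, and $0\le\varepsilon\le1/C$. If an $r$-cross $t$-intersecting tuple satisfies $\prod_j\mu_j(\mathcal A_j)\ge(1-\varepsilon)M_t$, then there is a $t$-set $T$ such that*
$$\mu_j(\mathcal A_j\triangle\mathcal S_T)\le C\varepsilon\,\mu_j(\mathcal S_T)\qquad\text{for all }j.$$
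*In particular, if all $p_{ij}<\pi(r,t)$, only common $t$-stars attain equality in (1.1).*

For $r=2$ and $t=1$, linear stability was proved in [14, Theorem 1.5], assuming that one coordinate is largest in both columns. Theorem 1.5 removes this assumption and remains informative when the stars have arbitrarily small measure.

To prove Theorem 1.3, we first use convexity to reduce to arrays in which each row has one entry $a$ and all other entries equal to $\pi(r,t)$. We then increase $a$. Comparing an optimal tuple with its sections shows that every coordinate on which it depends is influential. A tuple that beats the stars therefore gains on them as $a$ increases, so it suffices to treat equal biases. For $t=1$ this argument needs a less concave objective than the logarithm of the product. It gives in particular a short new proof of Theorem 1.1.

Comparison with sections, followed by an entropy bound on the number of relevant coordinates, was used for two families of integer sequences by Pach and Tardos [10]; see also Moon [9]. Section 2.4 builds on this idea.

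Theorems 1.3 and 1.5 are proved in Sections 2 and 3. Section 4 discusses what remains open.

## 2 Proof of Theorem 1.3

A *tuple* will always be $r$-cross $t$-intersecting. Adding all supersets preserves this property, so we may assume that the families are increasing. Logarithms are natural.

### 2.1 Reduction to two values

For an increasing family $\mathcal A_j$, put
$$y_{ij}=\mu_j\{X:X\cup\{i\}\in\mathcal A_j\},\qquad z_{ij}=\mu_j\{X:X\setminus\{i\}\in\mathcal A_j\}.$$
These numbers do not depend on $p_{ij}$, and
$$\mu_j(\mathcal A_j)=z_{ij}+p_{ij}(y_{ij}-z_{ij}),\qquad 0\le z_{ij}\le y_{ij}.\tag{2.1}$$
Hence, for nonempty increasing families, $\sum_j\log\mu_j(\mathcal A_j)$ is convex in the logarithms of the entries of any one row.

Fix $p\in(0,1)$ and a map $o:[n]\to[r]$. We call $o(i)$ the *owner* of $i$. For $0<a\le p$, the *$a$-array* has $p_{ij}=a$ if $j=o(i)$ and $p_{ij}=p$ otherwise.

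**Lemma 2.1.** *If (1.1) fails for an array with entries at most $p$, then it fails for some $a$-array.*

*Proof.* Order the rows so that $d_1\ge\dots\ge d_n$, and put $d=d_t$. For $i>t$, raise the entries of row $i$, keeping them at most $p$, until $d_i=d$. This does not decrease the product or change $M_t$.

For $i<t$, multiply $p_{i1}$ by $d/d_i$. This multiplies $M_t$ by $d/d_i$. By (2.1), it multiplies the product by at least $d/d_i$. We now have a counterexample with every $d_i=d$.

The logarithms of a row lie in the simplex
$$\Big\{\xi\in\mathbb R^r:\ \xi_j\le\log p,\ \sum_j\xi_j=\log d\Big\}.$$
By convexity, we can move the rows to vertices one at a time without decreasing the product. The result is an $a$-array with $a=d/p^{r-1}$. ∎

### 2.2 Sections and relevant coordinates

Given a tuple, a set $S\subseteq[n]$ and an index $j$, define
$$\mathcal A_j'=\{X:X\setminus S\in\mathcal A_j\},\qquad \mathcal A_k'=\{X:X\cup S\in\mathcal A_k\}\quad(k\ne j).\tag{2.2}$$
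This is again a tuple, since $(X_j\setminus S)\cap\bigcap_{k\ne j}(X_k\cup S)\subseteq\bigcap_kX_k$.

Call a tuple *maximal* if its families are nonempty and none can be enlarged. A coordinate is *relevant* if membership in at least one family depends on it. For a maximal tuple, let $V$ be the set of relevant coordinates, and put
$$v=|V|,\qquad s=v-t,\qquad \mathcal G_j=\{V\setminus A:A\in\mathcal A_j\}.$$
Each $\mathcal G_j$ is closed under taking subsets. The intersection condition is equivalent to
$$|G_1\cup\dots\cup G_r|\le s\qquad(G_j\in\mathcal G_j).\tag{2.3}$$
If $s=0$, the tuple is a common $t$-star. Call $j$ *active* if $\mathcal G_j\ne\{\emptyset\}$.

**Lemma 2.2.** *A maximal tuple has at most $s$ active indices.*

*Proof.* Let $U_j$ be the union of the members of $\mathcal G_j$. By (2.3), it suffices to find distinct representatives for the sets $U_j$ with $j$ active.

Suppose that there are none. By Hall's theorem, there is a minimal set $J$ of active indices such that $U=\bigcup_{j\in J}U_j$ has size less than $|J|$. Deleting one index from $J$ leaves a system with distinct representatives, and these must exhaust $U$. Thus the nonempty set $U$ is a union of members of the $\mathcal G_j$, $j\in J$, one from each.

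Enlarge every $\mathcal G_k$ to $\{G\subseteq V:G\setminus U\in\mathcal G_k\}$. A union from the enlarged families is contained in $U\cup\bigcup_{k\notin J}(G_k\setminus U)$, which is a union from the original families. So (2.3) still holds. By maximality no family has changed, and the coordinates in $U$ are irrelevant. This is a contradiction. ∎

### 2.3 The case $t=1$

In this subsection,
$$p=1-\frac1r,\qquad q=\frac1r,\qquad x=\frac qp=\frac1{r-1}.$$
For $0<a\le p$, let $c(w)$ be the point of $[a,p]$ nearest to $w$, and define
$$\psi_a(w)=\min_{c\in[a,p]}\Big(\log c+\frac wc-1\Big).$$
Thus $\psi_a$ is the logarithm on $[a,p]$, continued along its tangent lines. It is concave and strictly increasing, with $\psi_a'(w)=1/c(w)$. Moreover, $\psi_a\ge\log$, and $\psi_a$ is nondecreasing in $a$. By Lemma 2.1, the next proposition proves Theorem 1.3 for $t=1$.

**Proposition 2.3.** *For every $a$-array and every $r$-cross $1$-intersecting tuple,*
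$$\sum_j\psi_a(\mu_j(\mathcal A_j))\le\log(ap^{r-1}).\tag{2.4}$$

The main step is a lower bound on influences that is uniform in $a$ and $r$.

**Lemma 2.4.** *Let $a<p$, and let an increasing tuple maximize the left side of (2.4). Put $w_j=\mu_j(\mathcal A_j)$. If $i$ is relevant and $o=o(i)$, then*
$$u_i:=\psi_a'(w_o)(w_o-z_{io})\ge1-e^{-1/2}>\frac13.$$

*Proof.* Write $\psi=\psi_a$, $L=\log(p/a)$ and $\eta=p-a$. Put
$$\alpha_j=\psi(y_{ij})-\psi(w_j),\qquad \delta_j=\psi(w_j)-\psi(z_{ij}),\qquad \gamma=\sum_j\alpha_j.$$
Since $i$ is relevant, $\gamma>0$. Comparing the tuple with (2.2) for $S=\{i\}$ gives
$$\delta_j\ge\sum_{k\ne j}\alpha_k,\qquad\text{that is,}\qquad\alpha_j+\delta_j\ge\gamma.\tag{2.5}$$

For $b\in(0,1)$, define the increasing concave function
$$h_b(g)=\int_0^g\frac{1-b}{1-b+be^{\min\{\tau,L\}}}\,d\tau.$$
We claim that $\alpha_j\ge h_b(\alpha_j+\delta_j)$ for $b=p_{ij}$. Let $y=w_j+(1-b)\lambda$ and $z=w_j-b\lambda$, where $\lambda$ runs from $0$ to $y_{ij}-z_{ij}$. With $g=\psi(y)-\psi(z)$, we have
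$$\frac{d\psi(y)}{dg}=\frac{1-b}{1-b+b\,c(y)/c(z)}.$$
Also $\log(c(y)/c(z))=\psi(c(y))-\psi(c(z))\le\min\{g,L\}$. Integration proves the claim.

By (2.5), it follows that $\alpha_j\ge h_{p_{ij}}(\gamma)$. Summing over $j$ gives $H(\gamma)\le0$, where
$$H(g)=h_a(g)+(r-1)h_p(g)-g.$$
The function $H$ is concave and $H(0)=0$. Since $h_b(L)=-\log(b+(1-b)a/p)$,
$$h_a(L)=L-\log(1+\eta),\qquad (r-1)h_p(L)=-\frac{\log(1-x\eta)}x\ge\eta+\frac{x\eta^2}2.$$
Using $\eta-\log(1+\eta)\ge\eta^2/(2(1+\eta))$ and $1+x=1/p$, we obtain
$$H(L)\ge\frac{\eta^2}{2p(1+\eta)}>0.$$
Hence $\gamma>L$. On $[L,\infty)$, both $h_p$ and $H$ are affine, with
$$(r-1)h_p'=\frac a{1-x\eta},\qquad H'=\frac a{1-x\eta}-\frac p{1+\eta}=-\frac{\eta^2}{(1+\eta)(1-x\eta)}.$$
Thus $H(\gamma)\le0$ forces $\gamma-L\ge(1-x\eta)/(2p)$. Applying (2.5) to the owner, we get
$$\delta_o\ge(r-1)h_p(\gamma)\ge\eta+\frac a{2p}\ge\frac{\eta+a}{2p}=\frac12.$$

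Finally, we may assume that $u_i<1$. Since $c$ is $1$-Lipschitz,
$$\delta_o\le\int_0^{w_o-z_{io}}\frac{d\xi}{c(w_o)-\xi}=-\log(1-u_i).$$
This proves the lemma. ∎

*Proof of Proposition 2.3.* Fix the owners. Let $J(a)$ be the maximum, over all tuples, of the left side of (2.4) minus the right side. The function $J$ is continuous.

First let $a=p$. As in [1], partition $[n]$ uniformly at random into $r$ labelled parts. The complements of the parts are $p$-biased and have empty intersection, so they cannot all belong to their respective families. Hence $\sum_j\mu_j(\mathcal A_j)\le r-1=rp$. As $\psi_p$ is affine, $J(p)\le0$.

Suppose that $J(a_0)>0$. Choose $a$ maximizing $J$ on $[a_0,p]$, so that $a<p$. Take an optimal tuple at $a$, and write $\psi=\psi_a$. No family is empty, because
$$\psi(0)+(r-1)\psi(1)=\log(ap^{r-1}).$$
The tuple is therefore maximal.

Keep the tuple and the function $\psi$ fixed, and raise the owners' entries to $a'>a$. Since $\psi\le\psi_{a'}$, the quantity $\sum_j\psi(\mu_j(\mathcal A_j))-\log(a'p^{r-1})$ stays at most $J(a')\le J(a)$. Its derivative in $\log a'$ at $a$ is $\sum_{i\in V}u_i-1$, by (2.1). Thus $\sum_{i\in V}u_i\le1$, and Lemma 2.4 gives $v\le2$.

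If $v=1$, the tuple is a common star and $J(a)=0$. So $V=\{i,i'\}$. By Lemma 2.2 and maximality, one family, say $\mathcal A_1$, consists of the sets meeting $V$, and all the others equal $\mathcal S_V$.

Replace all families by $\mathcal S_{\{i'\}}$. By concavity, the first term of (2.4) decreases by at most $p_{i1}(1-p_{i'1})/p_{i'1}$. For $k\ge2$, the $k$th term increases by at least $1-p_{ik}\ge q$, so the total gain is at least $p$. It remains to show that the gain covers the loss, which contradicts $J(a)>0$.

If the first column has an entry $p$ on $V$, label the coordinates so that $p_{i'1}=p$. The loss is then at most $q\le p$. Otherwise both entries equal $a$, and the loss is at most $1-a$. This suffices if $a\ge q$. For $a<q$, we need
$$\psi(2a-a^2)-\psi(a)\le(r-1)\big(\psi(p)-\psi(p^2)\big).\tag{2.6}$$
If $a\le p^2$, all four arguments lie in $[a,p]$, and (2.6) follows from $2-a<2\le p^{-(r-1)}$.

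The only other possibility is $r=2$ and $1/4<a<1/2$. With $L=\log(p/a)$, the left side of (2.6) is at most $L+\max\{0,4a-2a^2-1\}$. The right side is $L+1-1/(4a)>L$, and
$$1-\frac1{4a}-(4a-2a^2-1)=\frac{(1-2a)(6a-4a^2-1)}{4a}\ge0.$$
This proves (2.6) and the proposition. ∎

### 2.4 Extremal tuples and equal biases

Call a tuple *extremal* if it maximizes $\prod_j\mu_j(\mathcal A_j)$ for the given array. An extremal tuple is maximal. Write $x_{ij}=(1-p_{ij})/p_{ij}$ and
$$Z_j=\sum_{G\in\mathcal G_j}\prod_{i\in G}x_{ij},\qquad\text{so that}\qquad\mu_j(\mathcal A_j)=Z_j\prod_{i\in V}p_{ij}.$$
Let $G_j=V\setminus X_j$, where $X_j$ has law $\mu_j$ conditioned on $\mathcal A_j$, and put $m_{ij}=\mathbb P(i\in G_j)$. Comparing an extremal tuple with (2.2) gives, for all $S\subseteq V$ and all $j$,
$$\mathbb P(S\subseteq G_j)\prod_{k\ne j}\mathbb P(S\cap G_k=\emptyset)\le\prod_{i\in S}x_{ij}d_i.\tag{2.7}$$

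Given $p$ and $q=1-p$, call a number $m$ *admissible* if
$$0<m<\min\{q,1/2\}\qquad\text{and}\qquad m(1-m)^{r-1}\ge qp^{r-1}.$$

**Lemma 2.5.** *Suppose that all entries are at most $p$, the tuple is extremal, and $m$ is admissible. If $i\in V$ and $p_{ij}=p$, then $m_{ij}\le m$. The inequality is strict if row $i$ has an entry less than $p$.*

*Proof.* Put $\beta_k=z_{ik}/y_{ik}$ and $\beta=\max_k\beta_k$. Comparison with (2.2) for $S=\{i\}$ gives
$$\beta\le\prod_k\big(p_{ik}+(1-p_{ik})\beta_k\big).$$
Some $\beta_k$ is less than $1$, so $\beta<1$. It follows that $\beta\le(p+q\beta)^r$, strictly if some $p_{ik}<p$.

Let $b=pm/(q(1-m))<1$. Admissibility says that $(p+qb)^r\le b$. The strictly convex function $(p+qz)^r-z$ vanishes at $1$, so it is negative on $(b,1)$. Hence $\beta\le b$, strictly if some $p_{ik}<p$. Finally,
$$m_{ij}=\frac{q\beta_j}{p+q\beta_j}\le\frac{qb}{p+qb}=m,$$
with strict inequality when $\beta<b$. ∎

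For the rest of Section 2, put
$$N=t+1,\qquad p=N^{-1/(r-1)},\qquad q=1-p,\qquad x=q/p.$$
Since $1-\theta q\ge p^\theta$ for $0\le\theta\le1$,
$$m=\theta q\ \text{ is admissible whenever }\ 0<\theta\le\tfrac12\ \text{ and }\ \theta N\ge N^\theta.\tag{2.8}$$

**Proposition 2.6.** *If $r,t\ge3$ and all entries equal $p$, then (1.1) holds.*

*Proof.* Put $D=p^{-r}=N(1+x)$. Suppose that an extremal tuple violates (1.1), so that $\prod_jZ_j>D^s$. We derive incompatible bounds on $v$. Let $m$ be admissible.

*A lower bound.* Bernoulli's inequality gives $(r-1)x\le t$, which is equivalent to $1+(t+r)x\le D$. Thus $1+vx\le D$ if $s\le r$. If $s>r$, then
$$1+vx\le D+(s-r)x\le D(1+x)^{s-r}=D^{s/r}.$$
If all members of all $\mathcal G_j$ had size at most one, Lemma 2.2 would give $\prod_jZ_j\le(1+vx)^{\min\{r,s\}}\le D^s$. So some $\mathcal G_j$ contains a two-element set $S$.

We have $\mathbb P(S\subseteq G_j)\ge x^2/Z_j$. Lemma 2.5 gives $\mathbb P(S\cap G_k=\emptyset)\ge1-2m$. By (2.7),
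$$Z_j\ge W:=D^2(1-2m)^{r-1}.$$
Therefore
$$vm\ge\mathbb E|G_j|\ge2-2\,\mathbb P(|G_j|=0)-\mathbb P(|G_j|=1)\ge2-\frac{2+vx}W,$$
and hence
$$v\ge\frac{2W-2}{Wm+x}.\tag{2.9}$$

*Upper bounds.* Some family $\mathcal A_k$ has measure $w>p^t$. Let $X$ have law $\mu_k$. The variable $B=|V\setminus X|$ is binomial with parameters $v$ and $q$, and its conditional mean on $\mathcal A_k$ is at most $vm$. For a nonnegative, nonincreasing convex function $\phi$, Jensen's inequality gives
$$w\,\phi(vm)\le\mathbb E\phi(B).\tag{2.10}$$
Taking $\phi(z)=\big(pm/(q(1-m))\big)^z$, we obtain
$$v<\frac{t\log(1/p)}{K(m)},\qquad K(m)=m\log\frac mq+(1-m)\log\frac{1-m}p.\tag{2.11}$$
The Cauchy–Schwarz inequality also gives $wv(q-m)\le\sqrt{w(1-w)vpq}$, so
$$v<\frac{pq(p^{-t}-1)}{(q-m)^2}.\tag{2.12}$$

*All but ten pairs $(t,r)$.* Take $m=\theta q$ as in (2.8). Then $W\ge D^2N^{-2\theta}\ge(\theta p)^{-2}$, and the right side of (2.9) increases with $W$.

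Next, with $\chi(\theta)=1-\theta+\theta\log\theta$, we have $K(\theta q)\ge\chi(\theta)\log(1/p)$. Indeed, the difference vanishes at $\theta=0$ and has a double zero at $\theta=1$. Its second derivative is $\big(q/(1-\theta q)-\log(1/p)\big)/\theta$, so it is first concave and then convex on $[0,1]$, and hence nonnegative. Thus (2.9) and (2.11) give
$$2+\frac{2(1-\theta)}{\theta q}\le v<\frac t{\chi(\theta)}.\tag{2.13}$$

For $N\ge12$, the choice $\theta=4/(3N)$ satisfies (2.8). Then $v\ge3N/2$, and
$$v\chi(\theta)\ge\frac{3N}2-2-2\log\frac{3N}4\ge N-1,$$
contradicting (2.13).

For $4\le t\le10$, the following choices satisfy (2.8), and (2.13) gives the incompatible integer bounds shown. Since $q$ decreases with $r$, only the smallest $r$ in each row needs to be checked.

| $t$ | $r$ | $\theta$ | $v\ge$ | $v\le$ |
|---|---|---|---|---|
| 4 | $\ge6$ | 0.36 | 15 | 14 |
| 5 | $\ge4$ | 0.275 | 14 | 13 |
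| 6 | $\ge3$ | 0.22 | 14 | 13 |
| 7 | $\ge3$ | 0.19 | 16 | 14 |
| 8 | $\ge3$ | 0.16 | 18 | 14 |
| 9, 10 | $\ge3$ | 0.14 | 20 | 17 |

For $t=3$ and $r\ge9$, take $\theta=1/2$. Here $x<0.19$, and (2.13) and (2.12) give the contradiction
$$14.5<4+2/x\le v<4(3+3x+x^2)<14.5.$$

*The remaining pairs.* For each remaining pair, the next table lists an admissible $m$ and the integer bounds $v_1\le v\le v_2$ given by (2.9) and (2.11). If $v_1>v_2$, we are done. Otherwise, apply (2.10) with $\phi(z)=\max\{3-z,0\}$. Since $\mathbb E\phi(B)$ decreases with $v$,
$$w\le w_0:=\frac{p^{v_1}\big(3+2v_1x+\binom{v_1}2x^2\big)}{3-v_2m}.$$

| $(t,r)$ | $m$ | $v_1$ | $v_2$ | $w_0\le$ | $p^t\ge$ |
|---|---|---|---|---|---|
| (3,3) | 0.192 | 9 | 10 | 0.104 | 0.125 |
| (3,4) | 0.152 | 10 | 11 | 0.225 | 0.250 |
| (3,5) | 0.125 | 11 | 13 | 0.347 | 0.353 |
| (3,6) | 0.107 | 13 | 14 | 0.350 | 0.435 |
| (3,7) | 0.093 | 14 | 14 | 0.382 | 0.500 |
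| (3,8) | 0.082 | 15 | 15 | 0.424 | 0.552 |
| (4,3) | 0.160 | 11 | 9 | – | – |
| (4,4) | 0.125 | 14 | 10 | – | – |
| (4,5) | 0.105 | 15 | 11 | – | – |
| (5,3) | 0.135 | 14 | 9 | – | – |

The first six rows contradict $w>p^t$, and the last four have $v_1>v_2$. ∎

### 2.5 Completion of the proof

Let $t\ge3$ or $r=t=2$, so that $p=\pi(r,t)$. Suppose that Theorem 1.3 fails. By Lemma 2.1, it fails for an $a_0$-array. Fix the owners, and let $R(a)$ be the maximum product for the $a$-array divided by $(a/N)^t$. By Theorem 1.2 or Proposition 2.6, $R(p)\le1$.

Choose $a$ maximizing the continuous function $R$ on $[a_0,p]$. Then $a<p$ and $R(a)>1$. An extremal tuple at $a$ satisfies $\prod_jZ_j>(N/a)^s$, so $s\ge1$. If $s=1$, Lemma 2.2 gives
$$\prod_jZ_j\le1+\frac{N(1-a)}a<\frac Na.$$
Hence $s\ge2$.

Direct differentiation gives
$$\frac{\partial\log\mu_j(\mathcal A_j)}{\partial\log p_{ij}}=1-\frac{m_{ij}}{1-p_{ij}}\qquad(i\in V).$$
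Increasing $a$ while keeping the tuple fixed cannot increase its ratio to $(a/N)^t$. Therefore
$$\sum_{i\in V}\Big(1-\frac{m_{i,o(i)}}{1-a}\Big)\le t,$$
and some $i\in V$ has $m_{i,o(i)}/(1-a)\ge s/(s+t)$. In particular, $o(i)$ is active. Applying (2.7) with $S=\{i\}$ and $j=o(i)$ gives
$$\omega:=\prod_{k\ne o(i)}\frac1{1-m_{ik}}\ge\frac{Ns}{s+t}.\tag{2.14}$$

We contradict (2.14) using the strict form of Lemma 2.5. If $r=t=2$, then $m=1/3$ is admissible, so $\omega<3/2\le3s/(s+2)$.

If $t\ge3$, then $m=2q/N$ is admissible by (2.8). For $s\ge3$,
$$\omega<(1-m)^{-(r-1)}\le N^{2/N}\le2\le\frac{Ns}{s+t}.$$
For $s=2$, Lemma 2.2 allows at most one active index besides $o(i)$. Since $q\le1-1/N\le(N-1)/4$,
$$\omega<\frac1{1-m}\le\frac{2N}{N+1}=\frac{Ns}{s+t}.$$
This proves the theorem for $t\ge3$ and for $r=t=2$.

Finally, let $t=2$ and $r\ge3$. Add a coordinate whose entries all equal $\pi(r,3)$, and insert it into every member of every family. The case $t=3$ then gives the result. This completes the proof of Theorem 1.3. ∎

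## 3 Proof of Theorem 1.5

Write $\pi=\pi(r,t)$ and $L=\log(\pi/p)>0$. Implicit constants depend only on $r,t,p$. We take $\varepsilon>0$ sufficiently small; the case $\varepsilon=0$ follows by letting $\varepsilon$ tend to zero.

It suffices to find a $t$-set $T$ such that
$$\mu_j(\mathcal A_j\setminus\mathcal S_T)=O(\varepsilon)\,\mu_j(\mathcal S_T)\qquad\text{for all }j.\tag{3.1}$$
Indeed, (3.1) gives $\mu_j(\mathcal A_j)\le(1+O(\varepsilon))\mu_j(\mathcal S_T)$ for every $j$. The lower bound on the product then gives $\mu_j(\mathcal A_j)\ge(1-O(\varepsilon))\mu_j(\mathcal S_T)$, which with (3.1) bounds the symmetric difference. In proving (3.1), we may assume that the families are increasing.

### 3.1 A perturbation of the measures

**Lemma 3.1.** *There are a set $T$ and an array $(p'_{ij})$, with the same row products $d_i$ and with $e^{-rL}p_{ij}\le p'_{ij}\le\pi$, whose measures satisfy $\prod_j\mu_j'(\mathcal A_j)\ge(1-\varepsilon)M_t$ and*
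$$\sum_{i\in T}(1-u_{ij})+\sum_{i\notin T}u_{ij}=O(\varepsilon)\qquad\text{for all }j.$$
*Here $u_{ij}$ is the probability that $X\setminus\{i\}\notin\mathcal A_j$, where $X$ has law $\mu'_j$ conditioned on $\mathcal A_j$.*

*Proof.* For $0\le h\le L$, let $\Sigma_h$ be the set of matrices $\xi=(\xi_{ij})$ with row sums zero and entries at most $h$. Let $f(\xi)$ be the logarithm of the product of our tuple under the array $(p_{ij}e^{\xi_{ij}})$, and put $\Phi(h)=\max_{\Sigma_h}f$. Theorem 1.3 gives
$$\log M_t-2\varepsilon\le f(0)\le\Phi(h)\le\log M_t.$$

Choose $h\in[L/2,L]$ maximizing $\Phi(h)-5\varepsilon h/L$. Then $h<L$. By convexity in each row, $\Phi(h)$ is attained at a matrix $\xi$ whose $i$th row has one entry $-(r-1)h$, in position $o=o(i)$, and all other entries $h$. Set $p'_{ij}=p_{ij}e^{\xi_{ij}}$.

By (2.1), multiplying $p'_{ij}$ by $\lambda$ multiplies $\mu'_j(\mathcal A_j)$ by $1+(\lambda-1)u_{ij}$. Put $\Delta_i=\sum_j(u_{ij}-u_{i,o(i)})$. For $\tau$ slightly larger than $1$,
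$$f(\tau\xi)\le\Phi(\tau h)\le f(\xi)+5\varepsilon(\tau-1)h/L.$$
Differentiating at $\tau=1$ gives $\sum_i\Delta_i\le5\varepsilon/L$.

For $j\ne o$, interchanging $\xi_{io}$ and $\xi_{ij}$ cannot increase $f$. With $\rho=e^{rh}\ge e^L$, this says
$$\big(1+(\rho-1)u_{io}\big)\big(1-(1-\rho^{-1})u_{ij}\big)\le1,$$
or equivalently
$$(\rho-1)\,u_{io}(1-u_{ij})\le u_{ij}-u_{io}.$$
Thus every $u_{ij}$ lies in $[u_{io},u_{io}+\Delta_i]$, and $u_{io}(1-u_{io})=O(\Delta_i)$. The set $T=\{i:u_{i,o(i)}>1/2\}$ has the required property. ∎

### 3.2 Completion of the proof

Take $T$ and $\mu'_j$ from Lemma 3.1. We use the same symbols for the restrictions of the measures to $[n]\setminus T$. Put
$$\mathcal B_j=\{Y\subseteq[n]\setminus T:Y\cup T\in\mathcal A_j\},\qquad b_j=\mu_j'(\mathcal B_j).$$
Conditioned on $\mathcal A_j$, the $\mu'_j$-probability of missing an element of $T$ is at most $\sum_{i\in T}(1-u_{ij})=O(\varepsilon)$. Hence
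$$\mu_j'(\mathcal A_j)\le(1+O(\varepsilon))\,\mu_j'(\mathcal S_T).\tag{3.2}$$
It also follows that, conditioned on $Y\in\mathcal B_j$, the probability that $Y\setminus\{i\}\notin\mathcal B_j$ is at most $2u_{ij}$. The Efron–Stein inequality gives $b_j(1-b_j)\le2b_j\sum_{i\notin T}u_{ij}$. Therefore $b_j=1-O(\varepsilon)$.

Since $\pi\le1-1/r$, we can couple sets $Y_j\subseteq[n]\setminus T$ with laws $\mu_j'$, coordinate by coordinate, so that their intersection is empty. With positive probability, $Y_j\in\mathcal B_j$ for all $j$. Thus $|T|\ge t$.

By (3.2), $\prod_{i\in T}d_i\ge M_t/2$. As every $d_i<1/e$, we conclude that $|T|=t$ and
$$d_i\le2d_{i'}\qquad(i\notin T,\ i'\in T).\tag{3.3}$$
If $T=[n]$, then (3.1) is immediate, so assume otherwise.

It remains to return to the original measures. Fix $j$ and a nonempty $U\subseteq T$. Put $\ell=|U|$ and
$$\mathcal C_U=\{Y\subseteq[n]\setminus T:Y\cup(T\setminus U)\in\mathcal A_j\}.$$
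The families $\mathcal C_U$ and $\mathcal B_k$, $k\ne j$, are $r$-cross $\ell$-intersecting. On $[n]\setminus T$, use $\mu_j$ in column $j$ and $\mu'_k$ in the other columns. Write the largest row product of this array as $a\pi^{r-1}$. Then $a\le\pi$. By (3.3) and Lemma 3.1, $a=O(d_i)=O(p_{ij})$ for every $i\in T$.

Now adjoin the coordinates of $U$, with entries $a$ in column $j$ and $\pi$ elsewhere. The families
$$\{Y:U\subseteq Y\ \text{ or }\ Y\setminus U\in\mathcal C_U\},\qquad \{Y:U\subseteq Y\ \text{ and }\ Y\setminus U\in\mathcal B_k\}\quad(k\ne j)$$
are again $r$-cross $\ell$-intersecting. Since $\pi\le\pi(r,\ell)$, Theorem 1.3 gives
$$\big(a^\ell+(1-a^\ell)\mu_j(\mathcal C_U)\big)\prod_{k\ne j}b_k\le a^\ell.$$
Hence $\mu_j(\mathcal C_U)=O(\varepsilon a^\ell)=O(\varepsilon)\prod_{i\in U}p_{ij}$. Summing over $U$, we obtain
$$\mu_j(\mathcal A_j\setminus\mathcal S_T)\le\sum_{\emptyset\ne U\subseteq T}\mu_j(\mathcal C_U)\prod_{i\in T\setminus U}p_{ij}=O(\varepsilon)\,\mu_j(\mathcal S_T).$$
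This proves (3.1) and Theorem 1.5. ∎

## 4 Concluding remarks

Wu and Feng [14] asked for which pairs of product measures a common star is optimal. For $r$ families and intersection size $t$, Theorem 1.3 determines the largest interval of coordinate probabilities on which this always happens, except when $t=2$ and $r\ge3$.

For $r,t\ge3$, the threshold is not set by the usual competitor, the Frankl family $\{A:|A\cap[t+r]|\ge t+r-1\}$. At the constant bias $\pi(r,t)$ this family is still strictly smaller than a star, because $(r-1)x<t$. The first failure is the unbalanced tuple of Remark 1.4, which appears only when the families have different measures.

For $t=2$ and $r\ge3$, the threshold lies between $4^{-1/(r-1)}$ and $3^{-1/(r-1)}$. At the upper value, the bounds on $v$ in Proposition 2.6 are no longer incompatible.

**Problem 4.1.** For $t=2$ and $r\ge3$, does (1.1) hold whenever all $p_{ij}\le3^{-1/(r-1)}$?

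## References

[1] F. Chang, H. Liu and M. Liu, A sharp $p$-biased product bound for $r$-cross-intersecting families, arXiv:2606.15618.

[2] F. Chang, H. Liu and M. Liu, Upper-shadow comparisons on the slice and the Frankl–Tokushige product conjectures, arXiv:2607.21589.

[3] P. Erdős, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford 12 (1961).

[4] P. C. Fishburn, P. Frankl, D. Freed, J. C. Lagarias and A. M. Odlyzko, Probabilities for intersecting systems and random subsets of finite sets, SIAM J. Algebraic Discrete Methods 7 (1986).

[5] P. Frankl, S. J. Lee, M. Siggers and N. Tokushige, An Erdős–Ko–Rado theorem for cross $t$-intersecting families, J. Combin. Theory Ser. A 128 (2014).

[6] P. Frankl and N. Tokushige, Invitation to intersection problems for finite sets, J. Combin. Theory Ser. A 144 (2016).

[7] E. Friedgut, On the measure of intersecting families, uniqueness and stability, Combinatorica 28 (2008).

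[8] A. Kupavskii and Y. Shubin, A unified complete $t$-intersection theorem for multiply intersecting families, arXiv:2612.36093.

[9] A. Moon, An analogue of the Erdős–Ko–Rado theorem for the Hamming schemes $H(n,q)$, J. Combin. Theory Ser. A 32 (1982).

[10] J. Pach and G. Tardos, Cross-intersecting families of vectors, Graphs Combin. 31 (2015).

[11] S. Suda, H. Tanaka and N. Tokushige, A semidefinite programming approach to a cross-intersection problem with measures, Math. Program. 166 (2017).

[12] H. Tanaka and N. Tokushige, A semidefinite programming approach to cross 2-intersecting families, 2025.

[13] N. Tokushige, Cross $t$-intersecting integer sequences from weighted Erdős–Ko–Rado, Combin. Probab. Comput. 22 (2013).

[14] Y. Wu and L. Feng, Rigidity and stability for biased cross-intersecting families, arXiv:2607.26871.

[15] Y. Wu and L. Feng, A complete solution to the Tokushige measure conjecture and its stability, arXiv:2608.29512.

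[16] H. Zhang and B. Wu, On a conjecture of Tokushige for cross-$t$-intersecting families, J. Combin. Theory Ser. B 171 (2025).
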